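\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{{\bf Asymptotics for a price formation model\\ by the method of images}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez and Gualdani on the exponential stability of equilibria in the Lasry--Lions model of price formation on a bounded interval. We combine the transformation of Caffarelli, Markowich and Pietschmann with a reflection that removes the boundary. The solution is then given by one Gaussian convolution on the line, and it decays because the Fourier transform of the perturbation vanishes near the origin. No center manifold or basis of eigenfunctions is needed.

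The result holds in the original function space and for every rate below an explicit threshold. An exact solution shows that this threshold is optimal, so the larger value in the original statement has to be corrected.
\end{abstract}

2000 {\bf MSC:} 35R35, 35K15, 35B40, 91B26

\section{Introduction}

A good is traded between a population of buyers and a population of vendors. Each agent is labelled by the price $x$ that he is prepared to accept, and these labels diffuse. In the model of Lasry and Lions \cite{LL}, the buyers lie to the left of the current price $p(t)$, the vendors lie to its right, and trades take place at $p(t)$ with rate $\lambda(t)$. Because of a transaction cost $a>0$, a buyer who has traded returns as a vendor at $p(t)+a$, and a vendor returns as a buyer at $p(t)-a$.

Let $f$ be the density of buyers minus the density of vendors. If prices are confined to $I=[-A,B]$, the model reads
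\be\label{problem}
\left\{\begin{aligned}
&f_t-f_{xx}=\lambda(t)\left[\delta_{p(t)-a}-\delta_{p(t)+a}\right],\qquad \lambda(t)=-f_x(p(t),t),\\
&f>0\ \mbox{ for }x<p(t),\qquad f<0\ \mbox{ for }x>p(t),\\
&f_x(-A,t)=f_x(B,t)=0,\qquad f(\cdot,0)=f_I.
\end{aligned}\right.
\ee
The masses $m_1=\int_I f^+$ and $m_2=\int_I f^-$ are conserved, where $f^\pm=\max\{\pm f,0\}$. We ask whether the price settles down, and how fast.\\

Gonz\'alez and Gualdani treated symmetric data in \cite{GG-sym}. In \cite{GG} they studied arbitrary data near an equilibrium, by computing the spectrum of the linearized operator and constructing a center manifold. For existence and uniqueness with general data, see \cite{CGGK}.

Caffarelli, Markowich and Pietschmann \cite{CMP} later found that a sum of translates of $f^+$ and $f^-$ solves the heat equation. The work closest to ours is that of Caffarelli, Markowich and Wolfram \cite{CMW}, who apply this transformation on an interval. There it leads to non-local boundary conditions and a non-selfadjoint eigenvalue problem. They expand the solution by means of theorems on sine-type functions and Riesz bases, and they control the free boundary by the maximum principle, Hopf's lemma and analyticity. They obtain exponential convergence in $L^2$, with the exponent $\gamma_*$ that appears below, and they remark that global existence near equilibria does not require the machinery of \cite{GG}. They do not give the estimate in the norm of \cite{GG}.\\

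We use the same transformation, but we never solve a problem with non-local boundary conditions. The function $f^+(x)+f^-(x+a)$ solves the ordinary Neumann problem on the shorter interval $[-A,B-a]$. Reflecting it continues the transformed solution to the whole line, where the Gaussian kernel does the work. A one-line identity shows that the free boundary is a single smooth curve, and the two conservation laws open a gap in the Fourier transform of the data. Duhamel's formula then gives the estimate in the required norm.

Several of these ingredients are known. The fact that $f^+(x)+f^-(x+a)$ solves the heat equation is used in \cite{BCMW}. Encoding boundary conditions in an extension of the data is Kelvin's method of images; see \cite{Bobrowski} for non-standard conditions. The identity \eqref{one-zero} is the simplest case of the variation diminishing property of the Gaussian \cite{Karlin}. Our contribution is the reflection in this model and the resulting proof of decay. No result from these papers is used without proof.

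\section{Main results}

Let $\V$ be the set of $f\in L^1(I)$ for which there is a point $p\in(-A+a,B-a)$ with $(p-x)f(x)>0$ almost everywhere. A \emph{solution} of \eqref{problem} on $[0,T)$ is a function $f\in\mathcal C([0,T);L^1(I))$ with values in $\V$ that satisfies the equation and the Neumann condition weakly for $t>0$. The sign condition forces $p(t)$ to be continuous. Away from the curves $x=p(t)\pm a$ the function $f$ solves the heat equation, so it is smooth there and $f_x(p(t),t)$ has its classical meaning.

For $\lambda^0>0$ and $p^0\in(-A+a,B-a)$, the corresponding equilibrium $f^0$ is the function $\lambda^0(p^0-x)$ truncated at the heights $\pm\lambda^0a$. After a translation we may assume $p^0=0$, so that $a<\min\{A,B\}$. We set
$$\ell:=A+B-a>a,\qquad \gamma_*:=(\pi/\ell)^2.$$

Next we recall the function spaces of \cite{GG}. The Sobolev spaces $H^\sigma$ on $I$ are defined by cosine series. For a cutoff function $\psi$, let
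$$H^{\sigma,q}_\psi:=\{g\in H^\sigma:\psi g\in H^q\},\qquad\mbox{with norm }\norm{g}_{H^\sigma}+\norm{\psi g}_{H^q}.$$
Fix $0<\nu\le a/5$ and smooth cutoffs $\phi,\hat\phi,\bar\phi$ supported in $[-2\nu,2\nu]$, $[-3\nu,3\nu]$ and $[-4\nu,4\nu]$ respectively. We require $\phi=1$ on $[-\nu,\nu]$, $\hat\phi=1$ on $\operatorname{supp}\phi$, and $\bar\phi=1$ on $\operatorname{supp}\hat\phi$. As in the Appendix of \cite{GG}, cutoffs are taken monotone on each side of the origin. For $0<r<1/2$, $3<s<7/2$ and $0<\alpha<1$, set
$$X:=H^{r-2\alpha,\,s-2\alpha}_\phi,\qquad Z:=H^{r-2\alpha+2,\,s-2\alpha+2}_{\hat\phi},\qquad Y:=(X,Z)_{\alpha,2},$$
and also $\bar Y:=H^{r,s}_{\bar\phi}$, $\tilde Y:=H^{r,s}_\phi$. These spaces are studied in \cite{GG-int}. We need only two properties of $Y$. They do not involve the free boundary problem, and we prove them in the Appendix.

\begin{lemma}\label{lemma-Y}
The inclusions $\bar Y\subset Y\subset\tilde Y$ are continuous, and the Neumann heat semigroup $S_t$ is strongly continuous on $Y$.
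\end{lemma}

\begin{thm}\label{main}
Fix $0<\gamma<\gamma_*$. There exist $c,C>0$, depending only on $A,B,a,\gamma$ and $Y$, with the following property. If $\lambda^0>0$ and $f_I\in\V\cap Y$ satisfy
$$\eps:=\norm{f_I-f^0}_Y\le c\lambda^0,$$
then \eqref{problem} has a unique solution, defined for all $t\geq0$. It belongs to $\mathcal C([0,\infty);Y)\cap\mathcal C^1((0,\infty);Y)$, and for all $t>0$
\be\label{decay}
\norm{f(\cdot,t)-f_\infty}_Y+\abs{\lambda(t)-\lambda_\infty}+\lambda^0\abs{p(t)-p_\infty}\le Ce^{-\gamma t}\eps .
\ee
Here $f_\infty$, with parameters $\lambda_\infty,p_\infty$, is the unique equilibrium having the same masses as $f_I$.
\end{thm}

In particular the radius $c\lambda^0$ is bounded below when $\lambda^0$ is; compare \cite[Theorem 2.3]{GG}. (Our references to \cite{GG} are to the arXiv version.)

Theorem \ref{main} is \cite[Theorem 2.2]{GG} with two corrections. There the range of rates is $\gamma<\hat\gamma$, where
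\be\label{gamma-hat}
\hat\gamma=\min\left\{\Big(\frac{2\pi}{2A-a}\Big)^2,\Big(\frac{2\pi}{2B-a}\Big)^2,\Big(\frac{\pi}{a}\Big)^2\right\}
\ee
is given as the spectral gap, and the solution is said to be $\mathcal C^1$ in $Y$ up to $t=0$. Read literally, both assertions are false.

\begin{prop}\label{sharp}
One has $\gamma_*<\hat\gamma$. Every neighborhood of $f^0$ in $Y$ contains a datum in $\V$ whose solution satisfies $\norm{f(\cdot,t)-f_\infty}_Y\ge c_1e^{-\gamma_*t}$ for some $c_1>0$. It also contains a datum in $\V$ whose solution is not in $\mathcal C^1([0,\infty);Y)$.
\end{prop}

The paper is organized as follows. Section \ref{sec-stationary} identifies $f_\infty$. Section \ref{sec-reduction} reduces \eqref{problem} to the heat equation on the line, and Section \ref{sec-linear} proves decay for that equation. Section \ref{sec-nonlinear} contains the proofs of Theorem \ref{main} and Proposition \ref{sharp}.

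\section{The stationary state}\label{sec-stationary}

Positive multiples of solutions are solutions, so from now on $\lambda^0=1$. The constant $c$ will be decreased finitely many times. By Lemma \ref{lemma-Y} and Sobolev's embedding,
\be\label{embed}
\norm{g}_{L^1(I)}+\norm{g}_{\mathcal C^1[-\nu,\nu]}\le C\norm{g}_Y.
\ee
We also use that $BV(I)\subset H^{\sigma}$ for $\sigma<1/2$, which holds because the cosine coefficients of a function of bounded variation are $O(1/n)$.

\begin{lemma}\label{lemma-stationary}
The initial price satisfies $\abs{p_I}<\nu$. There is exactly one equilibrium $f_\infty$ with the masses of $f_I$, and
$$\abs{\lambda_\infty-1}+\abs{p_\infty}+\norm{f_I-f_\infty}_Y\le C\eps.$$
\end{lemma}

\noindent\emph{Proof: }
By \eqref{embed}, $f_I(-\nu)>0>f_I(\nu)$, so $\abs{p_I}<\nu$. The equilibrium with parameters $\lambda,p$ has masses
\be\label{masses}
m_1=a\lambda\left(A-\tfrac a2+p\right),\qquad m_2=a\lambda\left(B-\tfrac a2-p\right),\qquad m_1+m_2=a\lambda\ell .
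\ee
Thus $(\lambda,\lambda p)\mapsto(m_1,m_2)$ is a linear isomorphism. The masses of $f_I$ and $f^0$ differ by at most $\norm{f_I-f^0}_{L^1}\le C\eps$, which gives $f_\infty$ and the bounds on its parameters. Finally, $f_\infty-f^0$ is $O(\eps)$ in $BV(I)$, and on $\operatorname{supp}\bar\phi$ it is affine with coefficients $O(\eps)$. Hence it is $O(\eps)$ in $\bar Y$.
\qed

\section{Reduction to the heat equation}\label{sec-reduction}

Let $f\in\V$ change sign at $p$. Put
$$u(x):=f^+(x)+f^-(x+a),\qquad x\in[-A,B-a],$$
and extend $u$ to $\mR$ by even reflection at both endpoints, so that it has period $2\ell$. The \emph{transform} of $f$ is the function $F$ on $\mR$ determined by
\be\label{transform}
F=f\ \mbox{ on }(p-a,p+a),\qquad F(x)-F(x+a)=u(x)\ \mbox{ on }\mR.
\ee
The two conditions are compatible, because $u(x)=f(x)-f(x+a)$ on $(p-a,p)$. Since $u\geq0$, the function $F$ has the sign of $p-x$. The transform of an equilibrium is $\lambda(p-x)$.

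On $I$ we recover the formulas of \cite{CMP,CMW}. With $f^\pm$ extended by zero,
\begin{align}
F(x)&=\sum_{n\ge0}f^+(x+na)-\sum_{n\ge0}f^-(x-na),\label{sum}\\
f(x)&=\Phi(F)(x):=F(x)-F^+(x+a)+F^-(x-a).\label{inverse}
\end{align}
Let $\norm{F}_*:=\int_\mR\abs{F(x)}(1+\abs{x})^{-3}dx$. If $f_1,f_2\in\V$ have transforms $F_1,F_2$, then
\be\label{lipschitz}
\norm{F_1-F_2}_*\le C\norm{f_1-f_2}_{L^1(I)}.
\ee
Indeed, \eqref{sum} bounds $F_1-F_2$ in $L^1(I)$. Outside $I$, each step of length $a$ adds one translate of $u_1-u_2$, so the $L^1$ norm on $(y,y+a)$ is at most $C(1+\abs y)\norm{f_1-f_2}_{L^1}$. In the other direction, $\Phi$ is clearly Lipschitz from $\norm{\cdot}_*$ to $L^1(I)$.

Write $\cH:=\partial_t-\partial_x^2$, and call $h$ \emph{caloric} if $\cH h=0$. If $h$ is caloric near a continuous curve $x=p(t)$ and has the sign of $p(t)-x$, then near that curve
\be\label{kato}
\cH h^+=\cH h^-=h_x(p(t),t)\,\delta_{p(t)}.
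\ee
This follows from $\partial_th^+=h_t\one_{x<p}$, $\partial_x^2h^+=h_{xx}\one_{x<p}-h_x\delta_p$ and $h^-=h^+-h$.

\begin{prop}\label{prop-reduction}
Let $F_I$ be the transform of $f_I\in\V$, and let $F(\cdot,t):=G_t*F_I$, where $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.
\begin{enumerate}
\item[(a)] Any solution of \eqref{problem} on $[0,T)$ equals $\Phi(F)$.
\item[(b)] Suppose that $F(\cdot,t)$ has a zero $p(t)\in(-A+a,B-a)$ for each $t>0$. Then $\Phi(F)$ is a solution on $[0,\infty)$ with free boundary $p$ and $\lambda(t)=-F_x(p(t),t)$.
\end{enumerate}
\end{prop}

\noindent\emph{Proof: }
(a) Let $f$ be a solution. By \eqref{kato},
$$\cH f^+=\lambda[\delta_{p-a}-\delta_p],\qquad \cH f^-=\lambda[\delta_{p+a}-\delta_p].$$
In particular the masses are conserved. In $u=f^++f^-(\cdot+a)$ the Dirac masses cancel. Moreover $u=f$ near $-A$ and $u=-f(\cdot+a)$ near $B-a$. So $u$ solves the Neumann problem, and its reflection is caloric on $\mR\times(0,T)$.

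The transform of $f$ is caloric in the strip $\abs{x-p(t)}<a$, where it equals $f$. By \eqref{transform} it is then caloric in every translate of this strip by a multiple of $a$, and these translates cover $\mR\times(0,T)$. By \eqref{lipschitz} it is continuous on $[0,T)$ in the norm $\norm{\cdot}_*$. Uniqueness of tempered solutions of the heat equation shows that it equals $F$, and \eqref{inverse} gives $f=\Phi(F)$.

(b) Since $2tG_t'(z)=-zG_t(z)$ and $F_I(y)$ has the sign of $p_I-y$,
\be\label{one-zero}
2tF_x(x,t)+(x-p_I)F(x,t)=\int_\mR (y-p_I)F_I(y)\,G_t(x-y)\,dy<0.
\ee
Hence $F_x<0$ at every zero of $F(\cdot,t)$. The zero is therefore unique and smooth in $t$, and $F$ has the sign of $p(t)-x$.

Applying \eqref{kato} to $F$, we see that $f:=\Phi(F)$ satisfies $\cH f=\lambda[\delta_{p-a}-\delta_{p+a}]$. The function $u:=F-F(\cdot+a)=G_t*u_I$ is positive, and even about $-A$ and about $B-a$. Since
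$$f(x,t)=\begin{cases}u(x,t),&x\le p(t)-a,\\ F(x,t),&\abs{x-p(t)}\le a,\\ -u(x-a,t),&x\ge p(t)+a,\end{cases}$$
the sign conditions, the Neumann conditions and the formula for $\lambda$ all hold. Finally, $F$ is continuous in $\norm{\cdot}_*$ for $t\geq0$, so $f$ is continuous in $L^1(I)$, with initial value $\Phi(F_I)=f_I$.
\qed

\section{Linear decay}\label{sec-linear}

Let $F_\infty(x):=\lambda_\infty(p_\infty-x)$ be the transform of $f_\infty$, and let $W_I:=F_I-F_\infty$. Then $W:=F-F_\infty=G_t*W_I$.

\begin{prop}\label{prop-linear}
For all $t\ge0$,
$$\norm{W(\cdot,t)}_*+\norm{W(\cdot,t)}_{\mathcal C^1[-\nu/2,\nu/2]}\le Ce^{-\gamma t}\eps.$$
\end{prop}

\noindent\emph{Proof: }
On $[-\nu,\nu]$ we have $W_I=f_I-f_\infty$. So Lemma \ref{lemma-stationary}, \eqref{embed} and \eqref{lipschitz} give
$$\norm{W_I}_*+\norm{W_I}_{\mathcal C^1[-\nu,\nu]}\le C\eps.$$
This settles the case $t\le1$. Indeed, the $G_t$ with $t\le1$ are uniformly bounded on the weighted space. For the second norm, split $W_I$ by a cutoff supported in $(-\nu,\nu)$ and equal to one on $[-3\nu/4,3\nu/4]$, and use the Gaussian bounds on $G_t,G_t'$ for the outer part.

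For $t\ge1$, consider
$$V(x):=\int_x^{x+a}W_I(y)\,dy.$$
Its derivative $V'=a\lambda_\infty-u_I$ is $2\ell$-periodic and even about $-A$. It has mean zero, because $\int_{-A}^{B-a}u_I=m_1+m_2=a\lambda_\infty\ell$. Also $V(-A)=0$, because by \eqref{sum} both $F_I$ and $F_\infty$ have integral $m_1$ over $(-A,-A+a)$. Thus $V$ is $2\ell$-periodic and odd about $-A$, and its Fourier transform vanishes for $\abs\xi<\pi/\ell$. Now
$$\widehat V(\xi)=\frac{e^{ia\xi}-1}{i\xi}\,\widehat{W_I}(\xi)$$
as tempered distributions, and the multiplier has no zero for $\abs\xi<2\pi/a$. Since $\pi/\ell<2\pi/a$, we conclude that
\be\label{gap}
\widehat{W_I}=0\quad\mbox{on }(-\pi/\ell,\pi/\ell).
\ee

Choose $\sqrt\gamma<\kappa<\pi/\ell$ and a smooth function $\eta$ that vanishes on $[-\kappa,\kappa]$ and equals one on a neighborhood of $\{\abs\xi\ge\pi/\ell\}$. By \eqref{gap}, $W(\cdot,t)=K_t*W_I$, where $\widehat{K_t}=\eta(\xi)e^{-t\xi^2}$. For $t\geq1$, each Schwartz seminorm of $\widehat{K_t}$ is bounded by a polynomial in $t$ times $e^{-\kappa^2t}$. Hence
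$$\abs{K_t(x)}+\abs{K_t'(x)}\le Ce^{-\gamma t}(1+\abs x)^{-5},$$
and both norms of $W(\cdot,t)$ are at most $Ce^{-\gamma t}\norm{W_I}_*$.
\qed

\section{Non-linear theory}\label{sec-nonlinear}

\subsection{Global existence}

Let $\omega:=\frac12\min\{\nu,A-a,B-a\}$. By Lemma \ref{lemma-stationary} and Proposition \ref{prop-linear}, $F(x,t)=-x+O(\eps)$ on $[-\omega,\omega]$, uniformly in $t$. For small $c$ we therefore have $\abs{p_\infty}<\omega$, and $F(\cdot,t)$ has a zero $p(t)\in(-\omega,\omega)$ for every $t$. Proposition \ref{prop-reduction} now gives the unique global solution $f=\Phi(F)$. It satisfies
$$\lambda_\infty(p-p_\infty)=W(p,t),\qquad \lambda-\lambda_\infty=-W_x(p,t),\qquad f-f_\infty=\Phi(F)-\Phi(F_\infty).$$
Consequently
\be\label{weak-decay}
\abs{p(t)-p_\infty}+\abs{\lambda(t)-\lambda_\infty}+\norm{f(\cdot,t)-f_\infty}_{L^1}\le Ce^{-\gamma t}\eps.
\ee

\subsection{Decay in $Y$}

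Let $N_t(x,y)$ be the kernel of $S_t$, and let $\beta:=\frac34+\frac r2<1$. For $0<t\le1$ and $y\in I$ with $\abs y\ge9\nu/2$,
\be\label{kernel}
\norm{N_t(\cdot,y)}_{\bar Y}+\norm{\partial_yN_t(\cdot,y)}_{\bar Y}\le Ct^{-\beta}.
\ee
Indeed, by the cosine expansion the squares of the $H^r$ norms are at most
$$C\sum_{n\geq0}(1+n^2)^{r+1}e^{-2t(n\pi/\abs I)^2}\le Ct^{-r-3/2}.$$
By the formula of images, all derivatives of $N_t(x,y)$ are uniformly bounded for $x\in\operatorname{supp}\bar\phi$, since there $\abs{x-y}\ge\nu/2$.

The difference $g:=f-f_\infty$ solves the Neumann problem $\cH g=\mu$, with
$$\mu:=\lambda[\delta_{p-a}-\delta_{p+a}]-\lambda_\infty[\delta_{p_\infty-a}-\delta_{p_\infty+a}].$$
The points $p\pm a$ and $p_\infty\pm a$ lie in the region where \eqref{kernel} applies. So \eqref{weak-decay} and the mean value inequality in $y$ give
$$\norm{S_\theta\,\mu(\tau)}_{\bar Y}\le C\theta^{-\beta}e^{-\gamma\tau}\eps,\qquad 0<\theta\le1.$$
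Duhamel's formula, started at $t_0:=\max\{t-1,0\}$, then yields
\be\label{duhamel}
\norm{g(t)-S_{t-t_0}g(t_0)}_{Y}\le C(t-t_0)^{1-\beta}e^{-\gamma t}\eps.
\ee
If $t\le1$, then $\norm{S_tg(0)}_Y\le C\eps$ by Lemmas \ref{lemma-Y} and \ref{lemma-stationary}. If $t\ge1$, then
$$\norm{S_1g(t-1)}_Y\le C\norm{g(t-1)}_{L^1}\le Ce^{-\gamma t}\eps$$
by \eqref{weak-decay} and the smoothness of $N_1$. This proves \eqref{decay}.

\subsection{Regularity in time}

Continuity in $Y$ at $t=0$ follows from \eqref{duhamel} and the strong continuity of $S_t$. For $t>0$, differentiating \eqref{inverse} gives
$$f_t=F_t-\one_{x<p-a}\,F_t(\cdot+a)-\one_{x>p+a}\,F_t(\cdot-a).$$
As a function of $t>0$, this is continuous in $L^2(I)$ and locally bounded in $BV(I)$, hence locally bounded in $H^{\sigma}$ for $r<\sigma<1/2$. It is therefore continuous in $H^r$. Moreover $\bar\phi f_t=\bar\phi F_t$ is smooth. Thus $f_t\in\mathcal C((0,\infty);\bar Y)$, and $f\in\mathcal C^1((0,\infty);Y)$. The proof of Theorem \ref{main} is complete.
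\qed

\subsection{Some final remarks}

\noindent\emph{Proof of Proposition \ref{sharp}: }
Each of $A-\frac a2$, $B-\frac a2$ and $a$ is smaller than $\ell$, so $\gamma_*<\hat\gamma$. For $k:=\pi/\ell$ and small $\theta>0$, let
$$F(x,t):=-x+\theta e^{-k^2t}\sin\big(k(x+A-\tfrac a2)\big).$$
This function is caloric and strictly decreasing in $x$, and its zero is $O(\theta)$. The difference
$$F(x,t)-F(x+a,t)=a-2\theta e^{-k^2t}\sin(\tfrac{ka}2)\cos\big(k(x+A)\big)$$
is positive, and even about $-A$ and $B-a$. As in Proposition \ref{prop-reduction}(b), $f:=\Phi(F)$ is a solution. It converges to $f^0$ in $L^1$, so $f_\infty=f^0$. On $\operatorname{supp}\bar\phi$,
$$f-f^0=\theta e^{-k^2t}\sin\big(k(x+A-\tfrac a2)\big).$$
By \eqref{embed} this gives the lower bound. Since $f_I-f^0$ is also $O(\theta)$ in $BV(I)$, it is $O(\theta)$ in $\bar Y$.

For the last assertion take $f_I=f^0+\theta\zeta$, where $\zeta\in H^s\setminus H^{s+2}$ is supported in $(\nu/2,\nu)$. For small $\theta$ this datum lies in $\V\cap Y$. If the solution were in $\mathcal C^1([0,\infty);Y)$, letting $t\to0$ in $f_t=f_{xx}$ on $(-\nu,\nu)$ would give $\zeta''\in H^s$, a contradiction.
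\qed\\

\noindent\emph{Remark: }
The value \eqref{gamma-hat} appears to come from a sign. Differentiating the equilibria with respect to $p^0$ gives the null vector $g=\one_{(-a,a)}$ of the linearized problem. Its jump at $x=a$ is $-g(0)$, whereas the matching conditions in \cite[Section 4]{GG} prescribe $+g(0)$. One could also read the gap from the list of eigenvalues in \cite[Proposition 4.1]{GG} instead of from \eqref{gamma-hat}. That gives $\pi^2/(2\max\{A,B\}-a)^2\le\gamma_*$, a range which Theorem \ref{main} covers entirely.

\section{Appendix}

Here we prove Lemma \ref{lemma-Y}. Functions on $I$, including the cutoffs, are identified with their even periodic extensions, and $\norm\cdot$ is the $L^2$ norm over a period. We use three standard facts about real interpolation \cite{BL}: bounded linear operators interpolate, $(H^\sigma,H^{\sigma+2})_{\alpha,2}=H^{\sigma+2\alpha}$, and $Z$ is dense in $(X,Z)_{\alpha,2}$.\\

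\noindent\emph{The inclusions.}
Since $\phi=\phi\hat\phi$, interpolating the maps $g\mapsto g$ and $g\mapsto\phi g$ gives $Y\subset\tilde Y$. Conversely, $H^{s-2\alpha}\subset X$ and $H^{s-2\alpha+2}\subset Z$, so $H^s\subset Y$. Multiplication by $1-\bar\phi$ maps $H^{r-2\alpha}$ into $X$ and $H^{r-2\alpha+2}$ into $Z$, hence $H^r$ into $Y$. Writing $g=\bar\phi g+(1-\bar\phi)g$, we obtain $\bar Y\subset Y$.\\

\noindent\emph{The semigroup.}
By interpolation and density, it suffices to show that $S_t$ is strongly continuous on $E:=H^{\sigma,q}_\psi$, for $q>\sigma$ and $\psi\in\{\phi,\hat\phi\}$. We start from an inequality of Landau--Kolmogorov type: for every integer $k\geq1$,
\be\label{weight}
\abs{\psi(x)-\psi(y)}\le C_k\left(h^{1/2}\psi(y)+h^k\right),\qquad h:=\abs{x-y}.
\ee
Only small $h$ needs an argument. By monotonicity, $0\le\psi\le\psi(y)$ on one of the intervals $[y-\sqrt h,y]$, $[y,y+\sqrt h]$. On that interval, the Taylor polynomial $Q$ of $\psi$ at $y$ of degree $2k-1$ satisfies $\abs Q\le\psi(y)+Ch^k$. By scaling and the equivalence of norms on polynomials, $\abs{Q'}\le Ch^{-1/2}(\psi(y)+h^k)$ on both intervals. Since $\abs{\psi(x)-Q(x)}\le Ch^{2k}$, we get \eqref{weight}.

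Let $P_j$, $j\ge0$, be the usual smooth Littlewood--Paley projections, and let $\tilde P_j:=\sum_{\abs{i-j}\le2}P_i$. Let $T_j$ be either $P_j$ or $S_t\tilde P_j$ with $0\le t\le1$. Then $T_j$ is convolution with a kernel $K$ satisfying $\int\abs z^\theta\abs{K(z)}dz\le C_\theta2^{-j\theta}$ for all $\theta\geq0$, uniformly in $j$ and $t$. So \eqref{weight} and Young's inequality give
\be\label{commutator}
\norm{[\psi,T_j]v}\le C_k\left(2^{-j/2}\norm{\psi v}+2^{-jk}\norm v\right).
\ee

For $g\in H^\sigma$, put $d_j:=2^{jq}\norm{\psi P_jg}$ and $e_j:=2^{jq}\norm{P_j(\psi g)}$. We have
$$P_j(\psi g)-\psi P_jg=P_j\big(\psi(1-\tilde P_j)g\big)-[\psi,P_j]\tilde P_jg.$$
The first term on the right has norm at most $C_k2^{-jk}\norm g_{H^\sigma}$ for every $k$, because the Fourier coefficients of $\psi$ decay rapidly. Applying \eqref{commutator} with large $k$ to the second term,
$$\abs{d_j-e_j}\le C2^{-j/2}\sum_{\abs{i-j}\le2}d_i+C2^{-j}\norm g_{H^\sigma}.$$
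Hence $\norm e_{\ell^2}\le C(\norm d_{\ell^2}+\norm g_{H^\sigma})$. Conversely, $M_\theta:=\norm{(2^{-j\theta}d_j)}_{\ell^2}$ satisfies $M_\theta\le C(\norm g_E+M_{\theta+1/2})$ for $\theta\geq0$, and $M_\theta\le C\norm g_{H^\sigma}$ for $\theta\ge q-\sigma$. Finitely many steps give $M_0\le C\norm g_E$. Therefore
\be\label{equivalent}
\norm g_E^2\simeq\sum_{j\geq0}\left(4^{jq}\norm{\psi P_jg}^2+4^{j\sigma}\norm{P_jg}^2\right).
\ee

Finally, \eqref{commutator} with $T_j=S_t\tilde P_j$ and $v=P_jg$ gives
$$\norm{\psi P_jS_tg}\le C\norm{\psi P_jg}+C2^{-j(q-\sigma)}\norm{P_jg},\qquad 0\le t\le1.$$
So each term of \eqref{equivalent} for $S_tg$ is at most a fixed multiple of the same term for $g$, and $S_t$ is uniformly bounded on $E$ for $t\le1$. Each term for $S_tg-g$ tends to zero as $t\to0$, and dominated convergence gives $S_tg\to g$ in $E$.
\qed

\end{document}
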